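\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{Secants of Grassmannians and spinor varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every positive characteristic, which Grassmannians and spinor varieties have a normal,
or Cohen--Macaulay, secant or tangential variety. These varieties are strongly $F$-regular with three
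series of exceptions: $G(k,n)$ for $4\le k\le n-4$ in characteristic two, and the spinor variety $S_n$
for $n\ge 7$ in characteristic two and for $n\ge 8$ in characteristic three. In the exceptional cases they
are neither seminormal nor Cohen--Macaulay, although their normalizations remain strongly $F$-regular.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to describe how the singularities of the secant and tangential varieties of
Grassmannians and spinor varieties depend on the characteristic. Let $K$ be an algebraically closed field of
characteristic $p$. The Grassmannian $G(k,n)$, where we assume $2\le k\le n-k$, is the closure of the image of
$$\{k\times(n-k)\text{ matrices}\}\rightarrow \PP({\textstyle\bigwedge^k}K^n),\qquad X\mapsto[\text{all minors of }X].$$
The spinor variety $S_n$, for $n\ge 4$, is the closure of the image of
$$\{\text{alternating }n\times n\text{ matrices}\}\rightarrow \PP({\textstyle\bigwedge^{\rm even}}K^n),\qquad
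X\mapsto[\text{all principal Pfaffians of }X].$$
If $Y$ is one of these varieties, we denote by $\sigma(Y)$ the closure of the union of its secant lines, and by
$\tau(Y)$ the union of its embedded tangent spaces. Both are taken with the reduced structure.

The variety $Y$ and its Schubert varieties are normal and Cohen--Macaulay over every field. So is
$\sigma(G(2,n))$, which is a generic Pfaffian variety. One may ask whether the same holds for all the varieties
$\sigma(Y)$ and $\tau(Y)$. We give a complete answer. Call the pair $(Y,p)$ \emph{exceptional} if it appears in the
following table.
$$\begin{array}{lll}
Y=G(k,n),\quad & k\ge 4,\quad & p=2,\\
Y=S_n, & n\ge 7, & p=2,\\
Y=S_n, & n\ge 8, & p=3.
\end{array}$$

\begin{mainthm}[Theorem \ref{thm:main}]
Let $p>0$ and let $Z$ be the secant or the tangential variety of a Grassmannian or spinor variety $Y$.
If $(Y,p)$ is not exceptional, then $Z$ is strongly $F$-regular, hence normal and Cohen--Macaulay.
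If $(Y,p)$ is exceptional, then $Z$ is not seminormal, is not $F$-pure, and does not satisfy Serre's condition $(S_2)$.
The normalization of $Z$ is strongly $F$-regular in all cases.
\end{mainthm}

The proof also applies to two classical algebras.

\begin{cor}\label{cor:intro}
Let $p>0$.
\begin{itemize}
\item The algebra generated by the $2\times2$ minors of a generic $k\times m$ matrix, $2\le k\le m$,
is normal (resp. Cohen--Macaulay) if and only if $p\ne2$ or $k\le 3$.
\item The algebra generated by the $4\times 4$ Pfaffians of a generic alternating $n\times n$ matrix
is normal (resp. Cohen--Macaulay) if and only if $p\ge5$, or $p=3$ and $n\le 7$, or $p=2$ and $n\le 6$.
\end{itemize}
\end{cor}

On an affine chart, $Z$ is the product of an affine space and a cone. We realize the normalization of this cone
as a torus quotient built from the affine cone over $Y$, which gives $F$-regularity. Normality then becomes the question of
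whether the product of a minor and an entry can be rewritten using two minors of size at least two, and likewise for Pfaffians.
The obstructions are explicit linear forms. For the Grassmannian the form comes from the translations of
$\FF_2^2$. For the spinor variety in characteristic three it comes from the translations of $\FF_2^3$.

Let us recall what was known. Over the complex numbers, Landsberg and Weyman studied tangential varieties of homogeneous
varieties \cite{LW07}, and proved that the secant varieties of Hermitian symmetric spaces of rank three are normal with
rational singularities \cite{LW09}. The local product structure was obtained by means of cumulants, for Segre varieties in
\cite{MOZ} and for Grassmannians and spinor varieties by Manivel and Micha\l ek \cite{MM}. We use the first of the two changes of
coordinates of \cite{MM}, which is defined over $\ZZ$. The second one involves denominators.
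The singular locus of $\sigma(G(k,n))$ is described in \cite{GS}. For sufficiently positive embeddings of complex varieties we
refer to \cite{Ull, CDOR}, and for higher secants of Segre varieties to \cite{JJ}.

Less is known in positive characteristic. Certain secant varieties of triple Segre products were treated over any field in
\cite{CDS}. Algebras of minors of a fixed size are normal and Cohen--Macaulay when the characteristic is zero or large enough
\cite{BC}, while Bruns \cite{Bru} found that the $2\times 2$ minors of a $4\times4$ matrix behave badly in characteristic two.
His example is the closest precedent of our exceptional cases, and the first part of Corollary \ref{cor:intro} is
essentially contained in these works. We know of no earlier treatment of $\sigma(Y)$ or $\tau(Y)$ in
characteristic $p$ for general $k$ and $n$. Our results are local, and we make no claim about projective normality.

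\section{Minors and Pfaffians}

In this section and in Subsection \ref{subsec:charts} the characteristic may also be zero.

\subsection{Notation}
Let $X=(x_{ij})$ be a generic $k\times(n-k)$ matrix if $Y=G(k,n)$, and a generic alternating $n\times n$ matrix if $Y=S_n$.
A \emph{generalized determinant} of degree $d$ is a $d\times d$ minor $[I|J]$ in the first case, and a principal Pfaffian
$\Pf_I$ with $|I|=2d$ in the second. We write $M_d\subset K[X]$ for their linear span, so that $M_0=K$.
A product of such spaces means the span of the products of their elements. Expansion along a row gives
\begin{equation}\label{eq:row}
M_d\subset M_1M_{d-1}\qquad (d\ge1).
\end{equation}

We identify the ambient vector space of $Y$ with a commutative graded algebra $E=\bigoplus E_d$. For the Grassmannian we take
$E_d=\bigwedge^dK^k\otimes\bigwedge^dK^{n-k}$, with the wedge product on each factor, and put $\epsilon_{ij}=e_i\otimes e_j$.
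For the spinor variety we take $E_d=\bigwedge^{2d}K^n$ and put $\epsilon_{ij}=e_i\wedge e_j$ for $i<j$. A matrix $X$ is
identified with $\sum x_{ij}\epsilon_{ij}\in E_1$. The coordinates of
$$e(X)=\prod(1+x_{ij}\epsilon_{ij})=\sum_d e_d(X),\qquad e_d(X)\in E_d,$$
are the generalized determinants of $X$. Since $\epsilon_{ij}^2=0$, we have
\begin{equation}\label{eq:exp}
e(X)e(X')=e(X+X'),\qquad X\cdot e_{d-1}(X)=d\,e_d(X).
\end{equation}

\subsection{Rewriting products}
We shall move one unit of degree from a large generalized determinant to an entry.

\begin{lemma}\label{lem:minors}
Let $\Delta=[I|J]$ be a minor of degree $d\ge3$. Then $2x_{ij}\Delta\in M_2M_{d-1}$. If $i\in I$, then
$x_{ij}\Delta\in M_2M_{d-1}$.
\end{lemma}

\begin{proof}
Let $Q$ be the square matrix of size $d+1$ formed by the rows $(I,i)$ and the columns $(J,j)$ of $X$, with repetitions allowed.
Each minor of $Q$ is zero or, up to sign, a minor of $X$. Let $T_a$ be the entry of $Q$ in row $a$ and in the last column,
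multiplied by its cofactor. Thus $T_{d+1}=x_{ij}\Delta$.

For $a\ne b$, the sum $T_a+T_b$ collects the terms of $\det Q$ in which the last column is matched with row $a$ or row $b$.
This is the part of the Laplace expansion along the rows $a,b$ in which the $2\times2$ minor uses the last column. Hence
\begin{equation}\label{eq:pair}
T_a+T_b\in M_2M_{d-1}.
\end{equation}
The first claim follows from $2T_a=(T_a+T_b)+(T_a+T_c)-(T_b+T_c)$.
If $i\in I$, the last row of $Q$ is equal to another row. Choose $b$ different from these two rows. Then $T_b=0$, and
\eqref{eq:pair} gives the second claim.
\end{proof}

\begin{lemma}\label{lem:pfaffians}
Let $\Delta=\Pf_I$ have degree $d\ge 3$, and let $i\ne j$. Then $6x_{ij}\Delta\in M_2M_{d-1}$. If $I$ contains one of $i,j$,
then $2x_{ij}\Delta\in M_2M_{d-1}$. If it contains both, then $x_{ij}\Delta\in M_2M_{d-1}$.
\end{lemma}

\begin{proof}
Let $Q$ be the alternating matrix of size $2d+2\ge8$ formed by the rows and columns $(i,j,I)$, with repetitions allowed.
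The terms of $\Pf Q$ are indexed by perfect matchings. Let $T_{ab}$ be the sum of the terms whose matching contains the pair
$\{a,b\}$. Up to sign, it is $Q_{ab}$ times the complementary Pfaffian. In particular $T_{12}=x_{ij}\Delta$.

For a set $U$ of four indices, let $L_U$ be the sum of the terms whose matching maps $U$ to itself. Up to sign,
$L_U$ is the product of the Pfaffians on $U$ and on its complement, so $L_U\in M_2M_{d-1}$. A matching preserves $\{a,b,c,l\}$
exactly when it pairs two of $a,b,c$ with each other and the third with $l$. Summing over $l$ we get
\begin{equation}\label{eq:triangle}
T_{abc}:=T_{ab}+T_{ac}+T_{bc}\in M_2M_{d-1}.
\end{equation}
Put $\Sigma=\sum_{a<b\le5}T_{ab}$. The first claim follows from
$$3\Sigma=\sum_{a<b<c\le5}T_{abc},\qquad 2T_{12}+\Sigma=T_{123}+T_{124}+T_{125}+T_{345}.$$

Suppose, by symmetry, that $i\in I$. Then the index $1$ of $Q$ has a copy $1'$, and $T_{bc}=0$ whenever $b,c\notin\{1,1'\}$.
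By \eqref{eq:triangle},
\begin{equation}\label{eq:onerepeat}
T_{1b}+T_{1c}\in M_2M_{d-1}\qquad\text{for distinct }b,c\notin\{1,1'\}.
\end{equation}
Three such sums combine to $2T_{12}$, as in the previous proof. If also $j\in I$, the index $2$ has a copy $2'$. For
$c\notin\{1,1',2,2'\}$ we then have $T_{1c}=0$, and \eqref{eq:onerepeat} gives $T_{12}\in M_2M_{d-1}$.
\end{proof}

\begin{prop}\label{prop:balance}
Suppose that $(Y,p)$ is not exceptional. Then a product of $r$ generalized determinants of total degree at least $2r$ is a
linear combination of products of $r$ generalized determinants, each of degree at least two.
\end{prop}

\begin{proof}
We first check that $M_1M_d\subset M_2M_{d-1}$ for $d\ge3$. For Grassmannians with $p\ne2$, and for spinor varieties with
$p\ne2,3$, this is the first claim of Lemma \ref{lem:minors} or \ref{lem:pfaffians}. In the remaining cases only $d=3$ can occur.
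If $k=3$, a minor of degree three uses every row. If $Y=S_7$, a set of six indices contains one of $i,j$, and $p\neq 2$.
If $Y=S_6$, it contains both. So the other claims of the two lemmas apply.

Now consider $M_{d_1}\cdots M_{d_r}$ with $\sum d_i\ge2r$. If some $d_i\le1$, then some $d_j\ge3$. By \eqref{eq:row} when $d_i=0$,
and by the inclusion above when $d_i=1$, we have $M_{d_i}M_{d_j}\subset M_{d_i+1}M_{d_j-1}$. This replacement lowers
$\sum\max(0,2-d_i)$, and we conclude by induction.
\end{proof}

\subsection{The obstructions}
In the exceptional cases the rewriting fails in degree four.

\begin{prop}\label{prop:obstruction}
Suppose that $(Y,p)$ is exceptional. There are six distinct generalized determinants, taken with suitable signs,
$\xi_1,\xi_2,\xi_3$ of degree one and $\eta_1,\eta_2,\eta_3$ of degree three, such that for $f_i=\xi_i\eta_i$:
\begin{enumerate}
\item $\xi_i\eta_j\in M_2^2$ for $i\ne j$,
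\item $f_i-f_j\in M_2^2$ for all $i,j$,
\item $f_1\notin M_2^2+3M_4$.
\end{enumerate}
Here $3M_4$ is zero if $p=3$, and is equal to $M_4$ if $p=2$.
\end{prop}

\begin{proof}
In each case we prove (3) by giving a linear form $\ell$ on $K[X]$ that vanishes on $M_2^2+3M_4$ and has $\ell(f_1)=1$.

\smallbreak\noindent{\it Case 1: $Y=G(k,n)$, $k\ge4$, $p=2$.}
Let $\xi_i=x_{i4}$, and let $\eta_i$ be its cofactor in the upper left $4\times4$ submatrix. Lemma \ref{lem:minors} gives (1),
and \eqref{eq:pair} gives (2).

Identify $\{1,2,3,4\}$ with $\FF_2^2$. Let $\ell$ be the sum of the coefficients of the four monomials
$\prod_i x_{i,i+t}$, $t\in\FF_2^2$. The only products of two minors of degree two that can contain them are
$[I|J][I^c|J^c]$, with complements taken in $\FF_2^2$. On such a product, $\ell$ counts the translations that map $I$ to $J$.
There are zero or two of them. On $M_4$ we have $\ell([1234|1234])=4=0$, and the other minors contain none of our monomials.
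Finally, exactly one translation maps $1$ to $4$, so $\ell(f_1)=1$.

\smallbreak\noindent{\it Case 2: $Y=S_n$, $n\ge7$, $p=2$.}
Let $\xi_i=x_{i7}$ and $\eta_i=\Pf_{\{1,\dots,7\}\setminus\{i\}}$. The last claim of Lemma \ref{lem:pfaffians} gives (1).
Formula \eqref{eq:onerepeat}, for the matrix on the indices $(7,1,2,\dots,7)$, gives (2).

Let $\ell$ be the sum of the coefficients of
$$m_1=x_{12}x_{56}x_{37}x_{47},\qquad m_2=x_{13}x_{46}x_{27}x_{57},\qquad m_3=x_{24}x_{35}x_{17}x_{67}.$$
These monomials use the index $7$ twice, so $\ell(M_4)=0$. The only products of two Pfaffians of degree two that can contain them are
$\Pf_{U\cup\{7\}}\Pf_{U'\cup\{7\}}$, where $U|U'$ is a partition of $\{1,\dots,6\}$ into two triples. The monomial
$m_1$ occurs for $123|456$ and $124|356$. The monomial $m_2$ occurs for $123|456$ and $135|246$. The monomial $m_3$ occurs for
$124|356$ and $135|246$. Thus each product contains zero or two of them. The polynomial $f_1$ contains only $m_3$.

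\smallbreak\noindent{\it Case 3: $Y=S_n$, $n\ge8$, $p=3$.}
We use the notation $T_{ab}$, $L_U$ for the submatrix $Q$ on the indices $1,\dots,8$. Let $\xi_i=x_{i8}$ and
$\eta_i=\pm\Pf_{\{1,\dots,7\}\setminus\{i\}}$, with the sign chosen so that $f_i=T_{i8}$. The second claim of Lemma
\ref{lem:pfaffians} gives (1). A matching preserves three sets $U\supset\{a,b\}$ if it contains the pair $\{a,b\}$, and one such set
otherwise. Hence
$$\sum_{U\supset\{a,b\}}L_U=\Pf Q+2T_{ab},$$
which gives (2).

Identify $\{1,\dots,8\}$ with $\FF_2^3$. Each of the seven nonzero translations is a perfect matching. Let $\ell$ take the value $1$
on the corresponding seven signed terms of $\Pf Q$, and the value $0$ on all other monomials. The only products of two Pfaffians
of degree two that can contain these terms are the $\pm L_U$, and $\ell(L_U)$ is the number of nonzero translations preserving $U$.
If $t\neq0$ preserves $U$, then $U=\{a,a+t,b,b+t\}$ is an affine plane. So this number is zero or three. Each pair belongs to exactly
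one translation, so $\ell(f_1)=1$.
\end{proof}

\section{The secant and tangential varieties on an affine chart}

\subsection{Local coordinates}\label{subsec:charts}
We write the homogeneous coordinate ring of $Y$ as
$$R=K[s,\,sM_1,\,sM_2,\dots]\subset K[X,s].$$
Give each $x_{ij}$ \emph{weight} $1$ and give $s$ weight $-2$, so that the coordinates $sM_d$ have weight $d-2$. Let
$R_{[w]}$ be the part of $R$ of weight $w$. We also adjoin a square root $z$ of $s$, of weight $-1$, and put
$R'=R[z]=R\oplus zR$.

Let $u=t(1-t)$, $v=1-2t$ and $P_d=t(1-t)^d+(1-t)(-t)^d$. We have $P_0=1$, $P_1=0$ and $P_d=vP_{d-1}+uP_{d-2}$.
Hence for $d\ge2$ there are integers $c_{d,j}$ such that
$$P_d=\sum_{1\le j\le d/2}c_{d,j}u^jv^{d-2j},\qquad c_{d,1}=1.$$
Put $q_d=\sum_jc_{d,j}s^j$. In particular $q_2=q_3=s$ and $q_4=s+s^2$.

\begin{df}[$A$, $\tilde A$, $B$, $\tilde B$]
We define
$$A=K[\,q_dM_d: d\ge2\,],\qquad \tilde A=\bigoplus_{w\ge0}R_{[w]},$$
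$$B=K[\,(d-1)z^dM_d: d\ge2\,],\qquad
\tilde B=\begin{cases}R_{[0]}\oplus zR_{[1]}&\text{if }p\ne2,\\ R_{[0]}&\text{if }p=2.\end{cases}$$
\end{df}

We have $A\subset\tilde A$ and $B\subset\tilde B$. For the latter inclusion, note that only even $d$ contribute to $B$ when $p=2$.
Both $A$ and $B$ contain $D=K[sM_2]$. All these rings are graded by the degree in $X$, and are equal to $K$ in degree zero.

Let $\mathbb A\subset\PP(E)$ be the chart of elements with constant term $1$. The Weyl group permutes the coordinates of $E$
transitively. So $\PP(E)$ is covered by images of $\mathbb A$ under linear automorphisms preserving $Y$, and it is enough to
work on $\mathbb A$. The computation for the secant variety below is that of \cite[Section 3]{MM}, carried out over an arbitrary field.

\begin{prop}\label{prop:charts}
We have $\sigma(Y)\cap\mathbb A\simeq E_1\times\Spec A$ and $\tau(Y)\cap\mathbb A\simeq E_1\times\Spec B$.
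\end{prop}

\begin{proof}
Write $y_1$ for the component of $y\in\mathbb A$ in $E_1$. By \eqref{eq:exp}, the map $y\mapsto(y_1,e(-y_1)y)$ is an isomorphism
from $\mathbb A$ onto $E_1\times\{y\in\mathbb A:y_1=0\}$.

The points $t\,e(X')+(1-t)e(X'')$ are dense in $\sigma(Y)\cap\mathbb A$. We may take $t$, $y_1=tX'+(1-t)X''$ and $X=X'-X''$ as independent
parameters. The second component of the image of such a point is
$$t\,e((1-t)X)+(1-t)e(-tX)=\sum_dP_d\,e_d(X).$$
Hence $\sigma(Y)\cap\mathbb A$ is the product of $E_1$ and the spectrum of $K[P_dM_d:d\ge2]$. The substitution
$s\mapsto u/v^2$, $X\mapsto vX$ defines a map $K[X,s]\to K(t)[X]$. It is injective, as $v\neq0$ and $u/v^2$ is not constant in any
characteristic. It sends $q_d\Delta$ to $P_d\Delta$ for $\Delta\in M_d$. This proves the first claim.

The affine tangent space to $Y$ at $e(X')$ is $e(X')(K+E_1)$. So the points $e(X')(1+X)$ are dense in $\tau(Y)\cap\mathbb A$. Here
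$y_1=X+X'$, and by \eqref{eq:exp} the second component is
$$e(-X)(1+X)=\sum_d(-1)^{d-1}(d-1)e_d(X).$$
Replacing $X$ by $zX$ identifies the algebra generated by its coordinates with $B$.
\end{proof}

\subsection{The normalizations}
From now on $p>0$. We shall use two known results.

\begin{fact}[\cite{HH89, HH94}]\label{fact:HH}
For finitely generated $K$-domains, strong $F$-regularity is a local property. It is inherited by polynomial extensions and by
finitely generated subrings that are direct summands. It implies normality, the Cohen--Macaulay property and $F$-purity.
A positively graded Gorenstein domain is strongly $F$-regular if its quotient by a nonzero homogeneous element of positive degree is.
\end{fact}

\begin{fact}[\cite{RR, LRT}]\label{fact:schubert}
Schubert varieties in $Y$, including $Y$ itself, are projectively normal, and their homogeneous coordinate rings are strongly $F$-regular.
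\end{fact}

The Picard group of $Y$ is generated by $\mathcal O(1)$, so $R$ is factorial. Being Cohen--Macaulay, it is also Gorenstein \cite{Mur}.
Each coordinate $s\Delta$ is a linear form, hence a prime element of $R$. In particular $R/(s)$ is the homogeneous coordinate ring
of the Schubert divisor.

\begin{prop}\label{prop:Fregular}
The rings $R_{[0]}$, $\tilde A$ and $\tilde B$ are finitely generated and strongly $F$-regular.
\end{prop}

\begin{proof}
The part of weight zero of a finitely generated $\ZZ$-graded algebra is finitely generated and is a direct summand.
The ring $R_{[0]}$ is the part of weight zero of $R$. The ring $\tilde A$ is isomorphic to the part of weight zero of the polynomial ring
$R[\theta]$, where $\theta$ has weight $-1$. For $p\ne2$, the ring $\tilde B$ is the part of weight zero of $R'$. By Facts \ref{fact:HH} and
\ref{fact:schubert}, it remains to treat $R'$. This is a domain, positively graded by the degree in $z$. It is Gorenstein, as it is the
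hypersurface $\theta^2=s$ over $R$. Its quotient $R'/(z)=R/(s)$ is strongly $F$-regular, and hence so is $R'$.
\end{proof}

\begin{lemma}\label{lem:interval}
The product of a coordinate of negative weight and a coordinate of positive weight lies in the radical of the ideal $(sM_2)R$.
\end{lemma}

\begin{proof}
Index the coordinates $y_\alpha$ in the usual way by subsets $\alpha\subset\{1,\dots,n\}$, of size $k$ for the Grassmannian and of even size
for the spinor variety. Call two subsets adjacent if their symmetric difference has two elements. The weights of adjacent coordinates differ
by at most one.

Let $\alpha\ne\beta$. The Pl\"ucker relations, and their analogues for Pfaffians \cite{DW}, express $y_\alpha y_\beta$ as a signed sum of products
$y_{\alpha'}y_{\beta'}$, where $\alpha'$ is adjacent to $\alpha$ and $|\alpha'\triangle\beta|<|\alpha\triangle\beta|$. So at any point of the cone over $Y$,
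two nonzero coordinates are joined by a chain of adjacent nonzero coordinates. A chain from negative to positive weight passes through weight
zero. The coordinates of weight zero span $sM_2$, and the Nullstellensatz finishes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
The extensions $D\subset R_{[0]}$, $A\subset\tilde A$ and $B\subset\tilde B$ are finite.
\end{lemma}

\begin{proof}
We use the following consequence of the graded Nakayama lemma. An extension of such graded algebras is finite if every homogeneous element of
positive degree in the larger one is nilpotent modulo the ideal generated by the elements of positive degree in the smaller one.

Since $sM_2$ has weight zero, the ideal $(sM_2)R$ meets $R_{[0]}$ in $(sM_2)R_{[0]}$ and meets $\tilde A$ in $(sM_2)\tilde A$.
Consider a monomial in the coordinates that has nonnegative weight and a factor of negative weight. It must also have a factor of positive weight.
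By Lemma \ref{lem:interval} it is nilpotent modulo $sM_2$. A monomial of weight zero with no factor of negative weight lies in $D$. Hence
$R_{[0]}$ is finite over $D$. The squares of elements of $zR_{[1]}$ lie in $R_{[0]}$, so $\tilde B$ is finite over $D$, and therefore over $B$.

Let $J\subset\tilde A$ be the radical of the ideal generated by the $q_dM_d$, $d\ge 2$. We have just seen that $J$ contains every monomial of
$\tilde A$ with a factor of negative weight. In particular it contains $s^j\Delta$ for $\Delta\in M_d$ and $2\le j\le d/2$. Since
$q_d\Delta\in J$, we get $s\Delta\in J$ for all $d\ge2$. Thus $J$ contains all nonconstant monomials of $\tilde A$.
\end{proof}

\begin{prop}\label{prop:normalization}
The normalizations of $D$, $A$, $B$ are $R_{[0]}$, $\tilde A$, $\tilde B$ respectively. If $(Y,p)$ is not exceptional, then
$D=R_{[0]}$, $A=\tilde A$ and $B=\tilde B$.
\end{prop}

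\begin{proof}
Suppose first that $(Y,p)$ is not exceptional. Proposition \ref{prop:balance} says that $\tilde A$ is generated by the spaces $sM_d$, $d\ge2$.
Taking the parts of weight zero and one, we get $R_{[0]}=D$ and $R_{[1]}=D\cdot sM_3$. For $p\ne2$ the ring $B$ contains $z^3M_3$. So
$B=\tilde B$ in every characteristic.

We show by induction on $d\ge2$ that $sM_d\subset A$. Let $\Delta\in M_d$ and $2\le j\le d/2$. Then $s^j\Delta$ is a linear combination of products
of $j$ elements of spaces $sM_{d'}$ with $2\le d'<d$, so it lies in $A$. Subtracting multiples of these elements from $q_d\Delta$ leaves $s\Delta$.
Hence $A=\tilde A$.

Now let $(Y,p)$ be exceptional. By Proposition \ref{prop:Fregular} and Lemma \ref{lem:finite} it is enough to compare fraction fields. Any two
entries $x,x'$ lie in the submatrix of some generalized determinant $\Delta$ of degree three. Lemmas \ref{lem:minors} and \ref{lem:pfaffians} give
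$x\Delta,\,x'\Delta\in M_2^2$. Expanding one factor along a row, we also get $\Delta^2\in M_2^3$.

The fraction field of $A$ contains $sx=s^2x\Delta/(s\Delta)$ for every entry $x$. So it contains $s^2M_2$ as well as $sM_2$, and it is equal to $K(X,s)$.
For $p\ne2$ the fraction field of $B$ contains $zx=z^4x\Delta/(z^3\Delta)$, and $\tilde B\subset K[zX]$. Finally, the fraction field of $D$ contains
$$sxx'=(s^2x\Delta)(s^2x'\Delta)/(s^3\Delta^2),$$
and the elements $sxx'$ generate an algebra containing $R_{[0]}$. This settles $D$, and also $B$ for $p=2$, since then $D\subset B\subset R_{[0]}$.
\end{proof}

\section{The singularities}

\subsection{The exceptional cases}
Recall that a domain $O$ is \emph{seminormal} if it contains every element $g$ of its fraction field with $g^2,g^3\in O$.
For the rings considered here, $F$-purity means that the Frobenius map splits.

\begin{prop}\label{prop:bad}
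Suppose that $(Y,p)$ is exceptional. Let $O$ be one of $D$, $A$, $B$, or a polynomial ring over one of them. Then $O$ is not seminormal,
is not $F$-pure, and does not satisfy $(S_2)$.
\end{prop}

\begin{proof}
We treat $D$, $A$ and $B$. The argument is unchanged when variables are adjoined. In the notation of Proposition \ref{prop:obstruction}, put
$$g_i=s^2f_i,\qquad h_{ij}=s^2\xi_i\eta_j\quad(i\ne j).$$
These elements lie in $R_{[0]}$, hence in the fraction field of $O$. Moreover $h_{ij}\in D$ and $g_i-g_j\in D$.

\smallbreak\noindent{\it Step 1: $g_1\notin O$.}
The parts of degree four of $D$, $B$ and $A$ are
$$s^2M_2^2,\qquad s^2(M_2^2+3M_4),\qquad s^2M_2^2+(s+s^2)M_4.$$
An element of the last space that is divisible by $s^2$ lies in $s^2M_2^2$. So the claim follows from Proposition \ref{prop:obstruction} (3).

\smallbreak\noindent{\it Step 2: seminormality and $F$-purity.}
The ring $D$ contains $g_ig_j=h_{ij}h_{ji}$ for $i\ne j$, and $g_1g_2g_3=h_{12}h_{23}h_{31}$. Therefore it contains
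\begin{align*}
g_1^2&=(g_1-g_2)(g_1-g_3)+g_1g_2+g_1g_3-g_2g_3,\\
g_1^3&=g_1^2(g_1-g_2)+g_1g_2(g_1-g_3)+g_1g_2g_3.
\end{align*}
Choose a maximal ideal $\mathfrak m$ with $g_1\notin O_{\mathfrak m}$. Then neither $O$ nor $O_{\mathfrak m}$ is seminormal. A splitting of the Frobenius map of
$O_{\mathfrak m}$ would extend to the fraction field and send $g_1^p$ to $g_1$. As $p\in\{2,3\}$, we have $g_1^p\in O$, so there is no such splitting.

\smallbreak\noindent{\it Step 3: the condition $(S_2)$.}
Let $a=h_{23}$ and $b=h_{32}$. These are coprime in the factorial ring $R$, because $s\xi_2$, $s\eta_3$, $s\xi_3$, $s\eta_2$ are distinct primes. So $a,b$ is a
regular sequence on $R$. The normalization $\tilde O$ is isomorphic, as an $R_{[0]}$-module, to a direct summand of $R$. Hence $a,b$ is a regular
sequence on $\tilde O$ too. Since $\Spec\tilde O\to\Spec O$ is finite and surjective, the ideal $(a,b)\subset O$ has height two.

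Suppose that $O$ satisfies $(S_2)$. Then all associated primes of $O/(a)$ have height one, so $b$ is not a zero divisor on $O/(a)$. The elements
$ag_1=h_{21}h_{13}$ and $bg_1=h_{31}h_{12}$ lie in $O$, and $b\cdot(ag_1)=a\cdot(bg_1)$. Thus $ag_1\in aO$, which contradicts Step 1.
\end{proof}

\subsection{The classification}
We can now state our result in full.

\begin{thm}\label{thm:main}
Let $K$ be algebraically closed of characteristic $p>0$. Let $Y$ be $G(k,n)$ with $2\le k\le n-k$, or $S_n$ with $n\ge4$, and let $Z$ be
$\sigma(Y)$ or $\tau(Y)$. The normalization of $Z$ is strongly $F$-regular. Moreover, the following are equivalent:
\begin{enumerate}
\item the pair $(Y,p)$ is not exceptional,
\item $Z$ is strongly $F$-regular,
\item $Z$ is normal,
\item $Z$ is seminormal,
\item $Z$ is $F$-pure,
\item $Z$ is Cohen--Macaulay,
\item $Z$ satisfies $(S_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
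By Proposition \ref{prop:charts}, $Z$ is covered by spectra of polynomial rings over $A$ or over $B$. Propositions \ref{prop:Fregular} and
\ref{prop:normalization} give the statement on the normalization, and show that (1) implies (2). By Fact \ref{fact:HH}, (2) implies (3)--(7).
By Proposition \ref{prop:bad}, each of (3)--(7) implies (1).
\end{proof}

The same three propositions \ref{prop:Fregular}, \ref{prop:normalization} and \ref{prop:bad}, applied to $D\simeq K[M_2]$, prove Corollary \ref{cor:intro}.

\begin{rem}
The smallest exceptional secant varieties are $\sigma(G(4,8))\subset\PP^{69}$ and $\sigma(S_7)\subset\PP^{63}$ in characteristic two, and
$\sigma(S_8)\subset\PP^{127}$ in characteristic three. The spinor variety $S_7$ has rank three. Thus the normality theorem of \cite{LW09} for
Hermitian symmetric spaces of rank three does not extend to characteristic two.
\end{rem}

\begin{thebibliography}{CDOR26}

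\bibitem[Bru91]{Bru}
W.~Bruns, \emph{Algebras defined by powers of determinantal ideals}, J. Algebra \textbf{142} (1991), 150--163.

\bibitem[BC01]{BC}
W.~Bruns and A.~Conca, \emph{Algebras of minors}, J. Algebra \textbf{246} (2001), 311--330.

\bibitem[CDOR26]{CDOR}
Q.~Chen, B.~Dirks, S.~Olano, and D.~Raychaudhury, \emph{Hodge theory of secant varieties}, arXiv:2602.04038 (2026).

\bibitem[CDS20]{CDS}
A.~Conca, E.~De Negri, and \v{Z}.~Stojanac, \emph{A characteristic free approach to secant varieties of triple Segre products},
Algebr. Comb. \textbf{3} (2020).

\bibitem[DW95]{DW}
A.~Dress and W.~Wenzel, \emph{A simple proof of an identity concerning Pfaffians of skew symmetric matrices},
Adv. Math. \textbf{112} (1995), 120--134.

\bibitem[GS22]{GS}
V.~Galgano and R.~Staffolani, \emph{Identifiability and singular locus of secant varieties to Grassmannians}, arXiv preprint (2022).

\bibitem[HH89]{HH89}
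M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HH94]{HH94}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[JJ26]{JJ}
J.~Jagie\l\l a and J.~Jelisiejew, \emph{Unrestrictions and concise secant varieties}, arXiv:2604.24879 (2026).

\bibitem[LW07]{LW07}
J.~M. Landsberg and J.~Weyman, \emph{On tangential varieties of rational homogeneous varieties},
J. Lond. Math. Soc. (2) \textbf{76} (2007), 513--530.

\bibitem[LW09]{LW09}
J.~M. Landsberg and J.~Weyman, \emph{On secant varieties of compact Hermitian symmetric spaces},
J. Pure Appl. Algebra \textbf{213} (2009), 2075--2086.

\bibitem[LRT06]{LRT}
N.~Lauritzen, U.~Raben-Pedersen, and J.~F. Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to
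$\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{19} (2006), 345--355.

\bibitem[MM15]{MM}
L.~Manivel and M.~Micha\l ek, \emph{Secants of minuscule and cominuscule minimal orbits}, Linear Algebra Appl. \textbf{481} (2015), 288--312.

\bibitem[MOZ12]{MOZ}
M.~Micha\l ek, L.~Oeding, and P.~Zwiernik, \emph{Secant cumulants and toric geometry}, arXiv:1212.1515 (2012).

\bibitem[Mur64]{Mur}
M.~P. Murthy, \emph{A note on factorial rings}, Arch. Math. \textbf{15} (1964), 418--420.

\bibitem[RR85]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

\bibitem[Ull16]{Ull}
B.~Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016), 631--647.

\end{thebibliography}

\end{document}
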